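\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\begin{document}

\title{\textbf{Coherent Oscillations of the Inhibitory Integrate-and-Fire Networks}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the mean-field equation for noisy leaky integrate-and-fire neurons with delayed inhibition has a time-periodic solution, for every positive delay, once the inhibition is strong enough. Such oscillations were predicted by Brunel and Hakim in 1999. We find the asymptotics of the period. We also show that any given initial state with an exponential moment is attracted to the periodic regime exponentially fast, if the inhibition is large enough. The mechanism is the one behind the coherent states of queuing networks, with the coupling strength in place of the load.

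MSC-class: 60K35 (Primary), 35B10, 35Q84, 92B20 (Secondary)
\end{abstract}

\section{Introduction}

\subsection{Clocks made of noisy elements}

An ergodic Markov process is a poor clock: whatever its initial state, its distribution eventually stops changing. Infinitely many such processes with a mean-field interaction can do better. The signal which each of them receives is an average over the whole population, so it is not random, and it can keep the time forever.

Rybko, Shlosman and Vladimirov \cite{RSV} proved that this happens in a closed queuing network at high load. Their argument has three ingredients. A large parameter makes the common signal follow a deterministic cycle. At one stage of that cycle the queues get empty, so the servers forget their individual histories. Finally, closeness to the cycle and a bound on an exponential moment are reproduced after a finite time, and induction extends them to all times.

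Here we apply this scheme to a question from the theory of neural networks. The large parameter will be the strength of the inhibition. The counterpart of the empty queue will be a long interval of silence, during which the voltages relax to a Gaussian law. The noise acting on a single neuron is not assumed to be small.

\subsection{Neural networks and their rhythms}

The standard mean-field model of a population of spiking neurons is the Nonlinear Noisy Leaky Integrate-and-Fire (NNLIF) equation. For inhibitory neurons it reads
\begin{equation}\label{pde}
\begin{gathered}
\partial_tp+\partial_v\big[(-v-gN(t-d))\,p\big]-\partial_v^2p=N(t)\,\delta_{V_R},\qquad v<V_F,\\
p(t,V_F)=0,\qquad N(t)=-\partial_vp(t,V_F).
\end{gathered}
\end{equation}
Here $p(t,\cdot)$ is the probability density of the voltage. A neuron which reaches the threshold $V_F$ emits a spike and is reset to $V_R<V_F$. The function $N$ is the firing rate. The spikes reach the other neurons after the \emph{delay} $d>0$, and $g>0$ is the \emph{coupling strength} (often written as $-b$).

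The work of Brunel and Hakim \cite{BH}, based on formal expansions and on simulations, suggests the following picture.

\begin{itemize}
\item At weak coupling the firing rate tends to a constant, and the neurons fire asynchronously.
\item At strong coupling the delay produces a stable regime in which $N$ is periodic.
\item The rhythm is a property of the population. A given neuron may fire in only a small fraction of the cycles.
\end{itemize}

The first item is well understood. The mathematical study of the equation, and of its stationary states, was started in \cite{CCP}. Exponential relaxation at weak coupling was proven in \cite{CPSS} for $d=0$, and in \cite{CRSS} in the presence of a delay. A probabilistic theory was developed, for excitatory coupling, in \cite{DIRT1,DIRT2}.

Periodic solutions of (\ref{pde}) are easily seen numerically, but as far as we know their existence has remained open; see the survey \cite{CR}. The closest result is due to Ikeda, Roux, Salort and Smets \cite{IRSS}. For large $g$ they replace $p$, formally, by a moving Gaussian wave. They prove that the resulting scalar delay equation for its center has a periodic solution, and they study this solution as $g\to\infty$. The passage back to (\ref{pde}) is supported there by heuristics and numerics. The Gaussian picture which we use below is theirs. C\'aceres, Ca\~nizo and Ramos-Lora gave a criterion for the stability of the stationary state at any coupling \cite{CCR1}, and related the oscillations observed at long delay to a $2$-cycle of a one-dimensional map \cite{CCR2}.

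Periodic laws have been constructed for other mean-field models. Examples are the noisy Brusselator \cite{S}, excitable diffusions with a slow-fast structure \cite{LP}, and neurons which fire at a voltage-dependent rate rather than at a threshold \cite{CTV}.

We establish the second and the third items for the equation (\ref{pde}) itself. A periodic solution exists whenever $\min(d,1)\sqrt{\log g}$ exceeds a constant, and its period is
\[
2d+(1-e^{-2d})\log g+O(\sqrt{\log g}).
\]
For fixed $d$ and large $g$ this solution is exponentially attracting, and a neuron emits on average $g^{-e^{-2d}+o(1)}$ spikes per period.

The scheme of \cite{RSV} gives a set of states to which the system keeps returning. As in \cite{S}, a fixed point theorem then gives an exactly periodic law. The attraction needs one more tool. The spike times of a neuron are monotone functions of its input, and this lets us bound the sensitivity of a rare event in terms of its own probability.

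The model is defined in Section 2, where a short form of the result is stated. Section 3 deals with a neuron under a prescribed inhibition. In Section 4 we follow the network through one turn of the cycle, and in Section 5 we show that a turn brings two solutions closer. The full statement, Theorem \ref{main}, is proven in Section 6.

A general constant diffusion coefficient and a constant external current are reduced to (\ref{pde}) by an affine change of $v$, since we make no assumption on the signs of $V_R$ and $V_F$. We put $\Delta=V_F-V_R$. Unless stated otherwise, the constants $C$, and those in $O(\cdot)$, depend only on $V_R$ and $V_F$. We write $\varphi$ for the standard Gaussian density, and $\sigma(u)=\sqrt{1-e^{-2u}}$.

\section{The neuron and the mean-field network}

\subsection{One neuron}

Let a neuron with voltage $X$ receive an inhibitory current $J(t)\ge0$, and let $c'=-c+J$. Then $Y=X+c$ is an Ornstein--Uhlenbeck process which jumps down by $\Delta$ when it meets the moving threshold
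\[
\theta(t)=V_F+c(t).
\]
We call $c$ the \emph{inhibition}. It is always assumed to be \emph{admissible}: continuous, non-negative, and such that $e^tc(t)$ is non-decreasing.

The process is constructed pathwise, in the spirit of \cite{DIRT2}. Let $W$ be a Brownian motion, and let
\[
Z_t=ye^{-t}+\sqrt2\int_0^te^{-(t-s)}dW_s
\]
be the free process. We write $\PP_y,\E_y$ to indicate its starting point. The spike times are
\begin{equation}\label{tau}
\tau_k=\inf\Big\{t\ge0:\ e^t(Z_t-\theta(t))\ge\Delta\sum_{j<k}e^{\tau_j}\Big\},\qquad k\ge1 .
\end{equation}
Let $M(I)$ be the number of spikes in the interval $I$, and put
\[
M_t=M([0,t]),\quad r_t=\Delta\sum_{\tau_k\le t}e^{-(t-\tau_k)},\quad Y_t=Z_t-r_t,\quad X_t=Y_t-c(t).
\]
For $y<\theta(0)$ this is the strong Markov process described above. For $y\ge\theta(0)$ some spikes occur at time $0$; this case is needed only for comparisons.

Since $Y_t<\theta(t)$, we have
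\begin{equation}\label{rlow}
r_t\ge(Z_t-\theta(t))_+ .
\end{equation}
If $k\ge1$ spikes occur in an interval $I$ of length at most $1$, then at the last of them $Z-\theta\ge(k-1)\Delta/e$. Hence
\begin{equation}\label{Mup}
M(I)\le C(1+S)\mathbf 1_{\{S\ge0\}},\qquad S=\sup_I(Z-\theta).
\end{equation}

\subsection{Infinitely many neurons: the non-linear Markov process}

Let $y$ be random, independent of $W$, with a law $\mu$ on $(-\infty,\theta(0))$. Put $m(t)=\E M_t$. This function is absolutely continuous (Lemma \ref{rate}), and $N=m'$ is the firing rate. As in \cite{RSV}, we speak of the \emph{open} system if $c$ is prescribed. In the \emph{closed} system the current is $gN(t-d)$, that is,
\begin{equation}\label{closed}
c(t+d)=e^{-t}c(d)+g\int_0^te^{-(t-s)}dm(s)=e^{-t}c(d)+\frac g\Delta\,\E r_t,\qquad t\ge0 .
\end{equation}

A \emph{state} of the closed system is a pair $(\mu,c|_{[0,d]})$. The values of $c$ on $[0,kd]$ determine $m$ on $[0,kd]$, and then (\ref{closed}) determines $c$ on $[0,(k+1)d]$. So every state generates a unique solution, for all times. Its state at time $t$ consists of the law $\mu_t$ of $Y_t$ and of the function $c(t+\cdot)$ on $[0,d]$.

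The \emph{initial data} for (\ref{pde}) are a probability measure $p_0$ on $(-\infty,V_F)$ and an integrable history $N\ge0$ on $[-d,0]$. They define the state $\mu=p_0$, $c(t)=g\int_0^te^{-(t-s)}N(s-d)\,ds$. By the solution of (\ref{pde}) we mean the law $p(t)$ of $X_t$, together with $N$. We will check that the periodic solution satisfies (\ref{pde}) in the classical sense.

Here is the short form of our result.

\begin{theorem}\label{short}
Let $d>0$. For all large $g$ the equation (\ref{pde}) has a non-constant periodic solution with the following property. Given any initial data with $\int e^{|v|}dp_0<\infty$, the corresponding solution converges exponentially fast to a time shift of the periodic one, provided $g$ exceeds a value which depends on $d$ and on these data.
\end{theorem}

\section{The open system}

In this section $c$ is an arbitrary admissible function. The constants do not depend on it.

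\subsection{The number of spikes and the firing rate}

\begin{lemma}\label{count}
Let $I\subset[0,\infty)$ be an interval of length at most $1$.

$i)$ For $u\ge0$ we have $\PP_0(\sup_IZ\ge u)\le C(1+u^2)e^{-u^2/2}$.

$ii)$ If $u\in\mathbb R$ and $\theta(t)-ye^{-t}\ge u$ on $I$, then $\E_yM(I)\le C(1+u^2)e^{-u_+^2/2}$.

$iii)$ $\E_yM_t^2\le C(1+t)^2(1+y^2)$.
\end{lemma}

\begin{proof}
Under $\PP_0$ we can write $Z_t=e^{-t}B(e^{2t}-1)$, with a standard Brownian motion $B$. By the maximal inequality,
\[
\PP_0\Big(\sup_{[s,s+h]}Z\ge u\Big)\le\exp(-u^2e^{-2h}/2)\le\exp(-u^2/2+u^2h).
\]
Covering $I$ by intervals of length $h=1/(1+u^2)$ we get $i)$. The other two claims follow from $i)$, (\ref{Mup}) and $\theta\ge V_F$.
\end{proof}

\begin{lemma}\label{rate}
The function $m$ is absolutely continuous. If $\int e^{|y|}d\mu\le A$, then
\[
\int_0^5e^{c(s)/2}dm(s)\le C_A,\qquad N(t)\le C_Ae^{-4c(t)}\quad\text{for a.e. }t\ge5,
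\]
where $C_A$ depends only on $A,V_R,V_F$.
\end{lemma}

\begin{proof}
\textbf{1.} We first bound the law of the next spike of a neuron with $Y_s=y<\theta(s)$. We use the classical comparison with a linear boundary; see \cite{Le}. Let $u=t-s$ and $v=e^{2u}-1$. The spike occurs when $B(v)$ first meets $h(v)=e^u\theta(s+u)-y$. The law of this moment has no atoms, because $B(v)$ has none.

By admissibility, $h(v)+\lambda v$ is non-decreasing for $\lambda=|V_F|/2$. So, for a fixed $v$, the line $w\mapsto h(v)+\lambda(v-w)$ lies above $h$ before $v$, and below $h$ after $v$. If $B$ first meets $h$ during $(v,v+\epsilon]$, then it also first meets the line during $(v,v+\epsilon]$. By the Bachelier--L\'evy formula, the hitting time of the line has at $v$ the density
\[
(h(v)+\lambda v)\,v^{-3/2}\varphi(h(v)/\sqrt v).
\]
This continuous function of $v>0$ therefore bounds the upper right derivative of the distribution function of the hitting time of $h$. It follows that the next spike has a density $f(t|s,y)$, and that for $u\le2$
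\begin{equation}\label{fp}
f(t|s,y)\le C\sigma(u)^{-2}e^{-\xi^2/4},\qquad \xi=\frac{\theta(t)-ye^{-u}}{\sigma(u)} .
\end{equation}
Every spike after a time $s_0\ge0$ is either the first one or the successor of another one. So $m$ is absolutely continuous, and for a.e. $t>s_0$
\begin{equation}\label{renew}
N(t)=\E f(t|s_0,Y_{s_0})+\int_{s_0}^tf(t|s,\theta(s)-\Delta)\,dm(s).
\end{equation}

\textbf{2.} Let $t\ge5$ and $s_0=\lfloor t\rfloor-1$, and let $Z^*$ be the maximum of $|Z|$ on $[s_0,s_0+2]$. By Lemma \ref{count}, $\E e^{5Z^*}\le C_A$. Since $Y_{s_0}\le Z^*$, the first term in (\ref{renew}) is at most $Ce^{-4c(t)}\E e^{4Z^*}$. In the second term
\[
\sigma(u)\xi=V_F(1-e^{-u})+\Delta e^{-u}+\big(c(t)-c(s)e^{-u}\big),
\]
and the last bracket is non-negative. Thus $\sigma(u)\xi\ge\Delta/2$ for small $u$, so $\sigma(u)^{-2}e^{-\xi^2/8}\le C$ for all $u$. Also $|\xi|\ge c(t)-c(s)-C$, so $e^{-\xi^2/8}\le Ce^{4c(s)-4c(t)}$. At each spike time $c\le Z-V_F$. Hence, by (\ref{Mup}),
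\[
\int_{s_0}^te^{4c(s)}dm(s)\le C\,\E\big[(1+Z^*)e^{4Z^*}\big]\le C_A .
\]
This proves the bound on $N$. The last estimate, applied on $[0,5]$ with $1/2$ in place of $4$, proves the other bound.
\end{proof}

\subsection{Loss of memory}

Let
\[
Q(u,z,y)=\PP_z(Z_u>y)=\int_\xi^\infty\varphi,\qquad \xi=\frac{y-ze^{-u}}{\sigma(u)},
\]
and let $q(u,z,y)=Q(u,z,y)-Q(u,z-\Delta,y)$. Apply It\^o's formula to $(P_{t-s}\psi)(Y_s)$, where $P$ is the Ornstein--Uhlenbeck semigroup and $\psi$ is a test function. Only the jumps contribute to the expectation. So the tail $H_t(y)=\PP(Y_t>y)$ satisfies
\begin{equation}\label{duh}
H_t(y)=\int Q(t,z,y)\,\mu(dz)-\int_0^tq(t-s,\theta(s),y)\,dm(s).
\end{equation}

Put $\omega=\exp(-2|y|+2|z|e^{-u})$. Since $(1+\xi^2)\varphi(\xi)\le Ce^{-2|\xi|}\le C\omega$, differentiation gives
\begin{align}
|\partial_yQ|+e^u|\partial_zQ|&\le C\omega/\sigma(u), && u>0,\label{G1}\\
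|\partial_z\partial_y^jQ|+|\partial_u\partial_y^jQ|&\le C(1+|z|)e^{-u}\omega, && u\ge1,\ j=0,1.\label{G2}
\end{align}

The next lemma says that a long silence erases the past.

\begin{lemma}\label{forget}
Let $\int e^{|y|}d\mu\le A$, $t\ge8$ and $1\le w\le t$. Suppose that $c\ge\Lambda$ on $[t-w,t]$. Then $\mu_t$ has a density $\rho_t$, and
\[
|\rho_t(y)-\varphi(y)|\le C_A(e^{-w}+e^{-\Lambda})e^{-2|y|}.
\]
\end{lemma}

\begin{proof}
Apply $-\partial_y$ to (\ref{duh}). All the bounds below carry the factor $C_Ae^{-2|y|}$, which we omit. Integrating (\ref{G2}) over $u\ge t$, we see that the first term differs from $\varphi$ by at most $e^{-t}$. By (\ref{G2}) and Lemma \ref{rate}, the spikes with $s\le5$ contribute at most $e^{-t}$, and those with $5\le s\le t-1$ contribute at most
\[
\int_5^{t-1}e^{-(t-s)}e^{-c(s)}ds\le e^{-w}+e^{-\Lambda}.
\]
By (\ref{G1}) and Lemma \ref{rate}, the remaining ones contribute at most $e^{-2\Lambda}\int_0^1du/\sigma(u)$, and this integral is finite.
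\end{proof}

\subsection{Monotonicity and dependence on the data}

Suppose that we raise the path $Z-\theta$ on $[0,t]$. Then none of the spike times $\tau_k\le t$ increases. This follows from (\ref{tau}) by induction on $k$: the left side of the inequality goes up, and the right side goes down. So $M_t$ does not decrease. If $M_t$ stays the same, then $r_t$ does not increase, and so $X_t=V_F+Z_t-\theta(t)-r_t$ does not decrease.

Let $\Psi$ be a functional of the two paths $Z$ and $Z-\theta$ on $[0,t]$, with $0\le\Psi\le1+M_t$. We call it \emph{increasing} if it is non-decreasing in each of them. We have just seen that
\begin{equation}\label{incr}
M_t,\qquad M_t+\mathbf 1_{\{X_t>v\}},\qquad M_s\mathbf 1_{\{\sup_IZ\ge u\}}\quad(s\le t,\ I\subset[0,t])
\end{equation}
are increasing. Put
\[
\|\Psi\|=\int\E_y\Psi\;e^{-|y|}dy .
\]
For two laws $\mu,\tilde\mu$ with tails $H,\tilde H$, put
\[
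D(\mu,\tilde\mu)=\sup_ye^{|y|}|H(y)-\tilde H(y)| .
\]

\begin{lemma}\label{sens}
Consider two open systems $(\mu,c)$ and $(\tilde\mu,\tilde c)$, whose initial laws have densities bounded by $C_0e^{-|y|}$. Let $\Psi,\tilde\Psi$ be the values of the same increasing functional in these systems, and let $\delta=\sup_{s\le t}e^s|c(s)-\tilde c(s)|$. Then
\[
|\E\Psi-\E\tilde\Psi|\le C(1+C_0)\big(\delta+D(\mu,\tilde\mu)\big)\big(\|\Psi\|+\|\tilde\Psi\|\big).
\]
\end{lemma}

\begin{proof}
For $\delta>1$ the claim is trivial. Let $\delta\le1$, $F(y)=\E_y\Psi$ and $\tilde F(y)=\E_y\tilde\Psi$. Adding $\delta$ to $y$ adds $\delta e^{-s}$ to $Z_s$. Hence $F$ is non-decreasing, and $F(y-\delta)\le\tilde F(y)\le F(y+\delta)$. Therefore
\begin{align*}
\int|F-\tilde F|\,d\tilde\mu&\le C_0\int\big(F(y+\delta)-F(y-\delta)\big)e^{-|y|}dy\\
&=C_0\int F(y)\big(e^{-|y-\delta|}-e^{-|y+\delta|}\big)dy\le CC_0\delta\|\Psi\| .
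\end{align*}
The function $F$ grows at most linearly. Integrating by parts twice, we get
\[
\Big|\int F\,d(\mu-\tilde\mu)\Big|\le D(\mu,\tilde\mu)\int e^{-|y|}dF(y)\le D(\mu,\tilde\mu)\|\Psi\| .
\]
The sum of the two bounds gives the claim.
\end{proof}

\section{The cycle}

\subsection{The limiting picture and the section}

We will use the quantities
\[
\ell=\sqrt{2\log g},\qquad L=\ell^5,\qquad\varkappa=g^{-e^{-2d}},\qquad G=g\varkappa,\qquad\eta=G^{-1/4}.
\]

Informally, the cycle is the following. If $Y$ is a standard Gaussian variable, the firing rate is roughly $e^{-\theta^2/2}$. The feedback is then negligible while $\theta>\ell$, and $c$ decays like $e^{-t}$. Because of the delay, the decay goes on for the time $d$ after $\theta$ has crossed $\ell$. So the threshold gets down to about $\ell e^{-d}$, and the firing rate reaches $\varkappa$. When these spikes arrive, they raise $c$ to about $G$. The network stays silent until $c$ has decayed again, and by that time $Y$ is Gaussian once more.

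In the rest of the paper we assume that
\begin{equation}\label{regime}
\min(d,1)\sqrt{\log g}\ge K,
\end{equation}
where $K=K(V_R,V_F)$ is large enough. Since $1-e^{-2d}\ge\frac12\min(d,1)$, this implies
\[
\ell\ge K,\qquad d\ge K/\ell,\qquad\log G\ge K\ell/3 .
\]

Let $\cS$ be the set of states $(\mu,c)$ such that

\begin{itemize}
\item $c$ is Lipschitz on $[0,d]$, $c(0)=L$, and $0\le c'+c\le\eta$ a.e.;
\item $\mu$ is a probability measure on $(-\infty,V_F+L)$, whose density satisfies $|\rho(y)-\varphi(y)|\le\eta e^{-2|y|}$ on $\mathbb R$.
\end{itemize}

We supply $\cS$ with the distance
\[
\operatorname{dist}\big((\mu,c),(\tilde\mu,\tilde c)\big)=D(\mu,\tilde\mu)+\sup_{[0,d]}|c-\tilde c| ,
\]
which comes from a norm. The set $\cS$ is convex. It is not empty, since it contains the truncated Gaussian law with $c=Le^{-t}$. The tails of its measures are uniformly Lipschitz and differ from the Gaussian tail by at most $\frac\eta2e^{-2|y|}$. So $\cS$ has diameter at most $2\eta$, and it is compact by the Arzel\`a--Ascoli theorem. On $\cS$ we have $\rho\le Ce^{-2|y|}$. Hence the lemmas of Section 3 apply, with absolute constants $A$ and $C_0$.

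For a solution started in $\cS$, put
\[
\Gamma(t)=\exp\Big\{-\tfrac12\big(\min_{[0,t]}\theta\big)_+^2\Big\}.
\]

\begin{lemma}\label{two}
Every solution started in $\cS$ has the following properties.

$i)$ If $I\subset[0,t]$ has length at most $1$, then
\[
\E M(I)+\int\E_yM(I)\,e^{-|y|}dy\le C\ell^2(\Gamma(t)+g^{-2}).
\]

$ii)$ $\Gamma(t)\le C\ell\,m(t)+g^{-2}$.

$iii)$ If $c(t)\le3\ell$, then $c(t+d)\ge g\,e^{-\theta(t)_+^2/2}/(C\ell^2)$.
\end{lemma}

\begin{proof}
By admissibility $e^{-s}\le c(s)/L$. So for $|y|\le\ell^3$ we have $|y|e^{-s}\le c(s)/\ell^2$. For these $y$ apply Lemma \ref{count} $ii)$ with
\[
u=V_F+(1-\ell^{-2})\min\big\{\min\nolimits_{[0,t]}c,\ 3\ell\big\}.
\]
Either $u\ge\min_{[0,t]}\theta-3/\ell$, or $u\ge2\ell$. In both cases we get the bound required in $i)$. For $|y|>\ell^3$ take $u=V_F-|y|$. These $y$ contribute at most $C\ell^6e^{-\ell^3}\le g^{-2}$. This proves $i)$.

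Now let $c(s)\le3\ell$ and $|y|\le\ell^3$. Under $\PP_y$ the variable $Z_s$ is Gaussian, with mean $O(1/\ell)$ and variance $1-O(\ell^{-8})$. Since $\mu(|y|\le\ell^3)\ge1/2$, the usual lower bounds on the Gaussian tail give
\[
\PP(Z_s\ge\theta(s))\ge\frac{e^{-\theta(s)_+^2/2}}{C\ell},\qquad\E(Z_s-\theta(s))_+\ge\frac{e^{-\theta(s)_+^2/2}}{C\ell^2}.
\]
The event in the first bound implies $M_s\ge1$. Taking for $s$ the minimum point of $c$ on $[0,t]$ we get $ii)$; if that minimum exceeds $3\ell$, then $\Gamma(t)\le g^{-2}$. The second bound, together with (\ref{rlow}) and (\ref{closed}), gives $iii)$.
\end{proof}

\subsection{One turn}

Define $t_0$ by $V_F+Le^{-t_0}=\ell+1$, and put
\[
t_1=t_0+d+4/\ell,\qquad t_2=t_0+2d .
\]
Note that $t_0=4\log\ell+O(1)$ and $t_1<t_2$. For a solution started at $x\in\cS$, let $T=T(x)$ be the first moment after $t_2$ at which $c=L$. Let $\Phi(x)$ be the state at that moment.

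\begin{proposition}\label{turn}
The map $\Phi$ takes $\cS$ into itself. For every $x\in\cS$,
\begin{gather}
T=2d+\log G+O(\ell),\label{period}\\
c>L\ \text{ and }\ N\le Ce^{-4L}\ \text{ on }[t_1,T),\label{silent}\\
g\,m(t_0)\le\tfrac12,\qquad c(t_1)\ge e^{\ell/2},\qquad\Gamma(t_1)=\varkappa e^{O(\ell)}.\label{burst}
\end{gather}
\end{proposition}

\begin{proof}
\textbf{1. The descent.} Since $c(t)\ge Le^{-t}$, we have $\Gamma(t_0)\le e^{-(\ell+1)^2/2}\le g^{-1}e^{-\ell}$. By Lemma \ref{two} $i)$, $g\,m(t_0)\le C\ell^3e^{-\ell}\le\frac12$. The definition of $\cS$ and (\ref{closed}) now give
\begin{equation}\label{free}
Le^{-t}\le c(t)\le Le^{-t}+1,\qquad0\le t\le t_0+d .
\end{equation}
In particular $\theta(t_0+d)=\ell e^{-d}+O(1)$. On $[0,t_1]$ we have $c\ge Le^{-t_1}=\ell e^{-d}+O(1)$. Hence $\Gamma(t_1)=\varkappa e^{O(\ell)}$.

\textbf{2. The arrival of the spikes.} By (\ref{free}), $\theta\le\ell-1$ on $[t_0+4/\ell,t_0+d]$. Lemma \ref{two} $iii)$ gives
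\[
c\ge\frac{g\,e^{-(\ell-1)^2/2}}{C\ell^2}\ge e^{\ell/2}>L\ \text{ on }[t_1,t_2],\qquad c(t_2)\ge Ge^{-C\ell}.
\]
Together with Lemma \ref{rate} this proves (\ref{silent}). By admissibility, $T\ge t_2+\log G-C\ell$.

\textbf{3. The silence.} By Lemma \ref{two} $i)$, the increment of $m$ over any subinterval of $[0,t_1]$ of length at most $1$ does not exceed $\varkappa e^{C\ell}$. So (\ref{closed}) and (\ref{silent}) show that
\begin{equation}\label{cup}
c(t+d)\le Ge^{C\ell}e^{-(t-t_1)_+}+1,\qquad0\le t<T .
\end{equation}
Since $c>L$ on $[t_2,T)$, this forces $T\le t_1+d+\log G+C\ell$. We have proven (\ref{period}). For $K$ large it implies
\begin{equation}\label{long}
T-t_1\ge d+\tfrac12\log G>t_1 .
\end{equation}

\textbf{4. The return.} By (\ref{long}), the interval $[T-d,T]$ lies in $[t_1,T]$. So on $[T,T+d]$ we have $0\le c'+c\le Cge^{-4L}\le\eta$. Lemma \ref{forget}, with $w=T-t_1$ and $\Lambda=L$, gives
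\[
|\rho_T(y)-\varphi(y)|\le C(G^{-1/2}+e^{-L})e^{-2|y|}\le\eta e^{-2|y|}.
\]
Finally $Y_T<V_F+L$. Thus $\Phi(x)\in\cS$.
\end{proof}

By induction, a solution which visits $\cS$ once returns to it forever.

\section{Contraction along the cycle}

In this section $d$ is fixed, $g$ is large depending on $d$, and the constants may depend on $d$. We write $\alpha\lesssim\beta$ for $\alpha\le e^{C\ell}\beta$. Note that $e^{C\ell}=g^{o(1)}$, that $G$ is a fixed positive power of $g$, and that $e^{-L}$ is smaller than any power of $g$.

\begin{proposition}\label{contr}
Let $x,\tilde x\in\cS$ and $\varepsilon=\operatorname{dist}(x,\tilde x)$. Then $|T-\tilde T|\lesssim\varepsilon$, and
\[
\operatorname{dist}(\Phi(x),\Phi(\tilde x))\le\varepsilon/2 .
\]
Moreover, $|c-\tilde c|\le g^2\varepsilon$ on $[0,\max(T,\tilde T)]$.
\end{proposition}

\begin{proof}
We may assume that $T\le\tilde T$. Since $\varepsilon\le2\eta$, any quantity which is $\lesssim\varepsilon$ is less than $1$. Put $n=m-\tilde m$ and $a(t)=\sup_{[0,t]}|c-\tilde c|$. Then $a(d)\le\varepsilon$. Integration by parts in (\ref{closed}) gives
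\begin{equation}\label{a}
a(t+d)\le\varepsilon+2g\sup_{[0,t]}|n| ,
\end{equation}
while Lemma \ref{sens} gives
\begin{equation}\label{n}
|n(t)|\le C\big(e^ta(t)+\varepsilon\big)\big(\|M_t\|+\|\tilde M_t\|\big).
\end{equation}

\textbf{1. The burst.} Let $t_*$ be the first moment at which
\[
g\max\{m(t_*-d),\tilde m(t_*-d)\}=L^2 .
\]
By (\ref{burst}) and (\ref{closed}), $t_0+d\le t_*\le t_1$. For $t\le t_1$ we have $e^t\le C\ell^4$. For these $t$ Lemma \ref{two} $i)$, $ii)$ give $\|M_t\|\le C\ell^4(m(t)+g^{-2})$, and the same holds for the second solution. Hence (\ref{a}) and (\ref{n}) imply
\[
a(t+d)\le\ell^C(a(t)+\varepsilon),\qquad t\le t_*-d .
\]
To reach $t_*$ we apply this bound at most $C\log\ell$ times, and $\ell^{C\log\ell}\lesssim1$. Next we use (\ref{n}) once more, now with $\|M_{t_1}\|+\|\tilde M_{t_1}\|\lesssim\varkappa$, which follows from (\ref{burst}). We obtain
\begin{equation}\label{step1}
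a(t_*)\lesssim\varepsilon,\qquad\sup_{[0,t_*]}|n|\lesssim\varkappa\varepsilon .
\end{equation}

By (\ref{closed}), one of the values $c(t_*),\tilde c(t_*)$ is at least $L^2e^{-(t_*-d)}\ge3L$. By (\ref{step1}) the other is at least $2L$. Since $t_1-t_*\le4/\ell$, we conclude that
\begin{equation}\label{both}
c\ge L\ \text{ on }[t_*,T],\qquad\tilde c\ge L\ \text{ on }[t_*,\tilde T].
\end{equation}

\textbf{2. The silence.} By (\ref{both}) and admissibility, both thresholds exceed $L/3$ on $I=[t_*,T+1]$. So in either system a spike during $I$ is possible only on the event $\mathcal B=\{\sup_IZ\ge L/3\}$. Thus for $t\in I$
\[
M_t-M_{t_*}=M_t\mathbf 1_{\mathcal B}-M_{t_*}\mathbf 1_{\mathcal B}.
\]
This is a difference of two increasing functionals, and both are very small. Indeed, for $|y|\le20L$ we have $|y|e^{-t_*}\le L/6$. By Lemma \ref{count} $i)$ and (\ref{period}), $\PP_y(\mathcal B)\le C\ell^2L^2e^{-L^2/72}$ for these $y$. Lemma \ref{count} $iii)$ and the Cauchy--Schwarz inequality then give $\|M_{T+1}\mathbf 1_{\mathcal B}\|\le e^{-10L}$ in both systems.

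Let $\nu=\sup_{t\in I}|n(t)-n(t_*)|$. By Lemma \ref{sens} and (\ref{a}),
\[
\nu\le Ce^{-10L}\Big(\varepsilon+e^{T+1}\big(\varepsilon+2g\sup_{[0,t_*]}|n|+2g\nu\big)\Big).
\]
Since $e^{T+1}\le g^2$, the last term can be absorbed in the left side, and
\begin{equation}\label{step2}
\nu\le e^{-5L}\varepsilon .
\end{equation}

\textbf{3. The return times.} For $d\le t\le T+1$,
\[
e^t\big(c(t)-\tilde c(t)\big)=e^d\big(c(d)-\tilde c(d)\big)+ge^d\int_0^{t-d}e^s\,dn(s).
\]
Split the integral at $t_*$ and integrate by parts. By (\ref{step1}) and (\ref{step2}), the right side is $\lesssim G\varepsilon$ in absolute value. So $a(T+1)\lesssim G\varepsilon$, and by (\ref{period}) we have $\tilde c(T)-L\lesssim\varepsilon$. On $[T,T+1]$ Lemma \ref{rate} gives $\tilde c'(t)=-\tilde c(t)+g\tilde N(t-d)\le-1$. Therefore $\tilde T-T\lesssim\varepsilon$. This proves the first and the last claims of the proposition.

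\textbf{4. The new inhibition.} We now count the time backwards from the return. For $0\le u\le\tilde T$ put
\[
b(u)=m(T)-m\big((T-u)\vee t_*\big),\qquad z(u)=\theta\big((T-u)\vee t_*\big),
\]
and define $\tilde b,\tilde z$ in the same way from $\tilde m,\tilde\theta,\tilde T$. By (\ref{both}) and Lemma \ref{rate}, $\tilde N\le Ce^{-4L}$ on $[t_*,\tilde T]$. Hence $\tilde b'\le Ce^{-4L}$, and
\begin{equation}\label{b}
\sup|b-\tilde b|\le2\nu+Ce^{-4L}(\tilde T-T)\le e^{-3L}\varepsilon .
\end{equation}
For $0\le s\le d$ we have $c(T+s)=Le^{-s}+g\int_{d-s}^de^{d-s-u}\,db(u)$, and likewise for $\tilde c(\tilde T+s)$. So the two new inhibitions differ by at most $Cge^{-3L}\varepsilon\le\varepsilon/4$.

\textbf{5. The new law: the early spikes.} It remains to show that
\begin{equation}\label{goal}
|H_T(y)-\tilde H_{\tilde T}(y)|\le\tfrac14\varepsilon e^{-|y|}.
\end{equation}
Write (\ref{duh}) as $H_T=U-R$, where
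\begin{align*}
U(y)&=\int Q(T,z,y)\,\mu(dz)-\int_0^{t_*}q(T-s,\theta(s),y)\,dm(s),\\
R(y)&=\int_0^{\tilde T}q(u,z(u),y)\,db(u).
\end{align*}
Define $\tilde U,\tilde R$ similarly. In the first term of $U$ we replace $\mu$ by $\tilde\mu$, integrating by parts in $z$, and then $T$ by $\tilde T$. By (\ref{G2}) this changes it by at most $Ce^{-T}(\varepsilon+\tilde T-T)e^{-2|y|}$.

On $[0,t_*]$ both inhibitions are at most $2L^2$. Being admissible, they have total variation $\lesssim1$ there. By (\ref{G2}), for the arguments occurring in the second term of $U$, the function $q$ and its derivatives in $u$ and $z$ are $\lesssim e^{-T}e^{-2|y|}$ in absolute value. In that term we replace $m$ by $\tilde m$, integrating by parts in $s$, and then $\theta,T$ by $\tilde\theta,\tilde T$. Since $\tilde m(t_*)\lesssim1$, we get altogether
\[
|U-\tilde U|\lesssim e^{-T}\Big(\varepsilon+\tilde T-T+a(t_*)+\sup_{[0,t_*]}|n|\Big)e^{-2|y|}\lesssim G^{-1}\varepsilon e^{-|y|}.
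\]

\textbf{6. The new law: the late spikes.} We have
\begin{equation}\label{R}
R-\tilde R=\int\big[q(u,z(u),y)-q(u,\tilde z(u),y)\big]d\tilde b(u)+\int q(u,z(u),y)\,d(b-\tilde b)(u).
\end{equation}
By (\ref{cup}) and Lemma \ref{rate}, the functions $c$ and $\tilde c$, as well as their Lipschitz constants, are $\lesssim g$ on the intervals in (\ref{both}). With Step 3 this gives $|z-\tilde z|\le g^2\varepsilon$. By admissibility, $|z(u)|e^{-u}$ and $|\tilde z(u)|e^{-u}$ do not exceed $L+C$. So by (\ref{G1}) the first integral in (\ref{R}) is at most $Cg^2e^{-2L}\varepsilon e^{-2|y|}$ in absolute value.

For the second integral we need the total variation of $q(u,z(u),y)$ in $u$. Let $\zeta(u)$ be either $z(u)e^{-u}$ or $(z(u)-\Delta)e^{-u}$. Then $|\zeta|\le L+C$ and $|\zeta'|\le g^2$. With $\xi=(y-\zeta(u))/\sigma(u)$, the variation of the corresponding term of $q$ is at most
\begin{equation}\label{var}
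\int_0^{\tilde T}\varphi(\xi)\Big(\frac{g^2}{\sigma}+|\xi|\frac{\sigma'}{\sigma}\Big)du,\qquad\text{where }\sigma'=e^{-2u}/\sigma .
\end{equation}
Put $\xi_0=(y-\zeta(0))/\sigma(u)$. Then $|\xi-\xi_0|\le g^2u/\sigma$. The function $\xi_0$ is monotone in $u$, so
\[
\int|\xi_0|\varphi(\xi_0)\frac{\sigma'}\sigma\,du=\int\varphi(\xi_0)\,|d\xi_0|\le1 .
\]
The function $|\xi|\varphi(\xi)$ is Lipschitz in $\xi$, and $\int_0^\infty u\sigma'\sigma^{-2}du<\infty$. Hence (\ref{var}) is at most $g^3$ for every $y$.

If $|y|\ge2L$, then $|\xi|\ge|y|/(3\sigma)$. In this case (\ref{var}) is at most $g^3e^{-|y|}$, and $|q|\le e^{-|y|}$. So for all $y$ both the supremum and the variation of $q(u,z(u),y)$ are at most $2g^3e^{2L-|y|}$. Integrating by parts and using (\ref{b}), we bound the second integral in (\ref{R}) by $Cg^3e^{-L}\varepsilon e^{-|y|}$. Together with Step 5 this proves (\ref{goal}).
\end{proof}

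\section{Main result}

We can now state the result in full. Let $W_1$ be the Kantorovich distance between probability measures on $\mathbb R$.

\begin{theorem}\label{main}
Let $V_R<V_F$.

$I)$ There is $K=K(V_R,V_F)$ such that, whenever $\min(d,1)\sqrt{\log g}\ge K$, the equation (\ref{pde}) has a non-constant periodic classical solution $(p_*,N_*)$. Its minimal period is
\[
T_*=2d+(1-e^{-2d})\log g+O(\sqrt{\log g}),
\]
uniformly in $d$. During more than half of the period, $N_*\le e^{-(\log g)^2}$.

$II)$ For fixed $d>0$ and $g\to\infty$, the mean number of spikes of a neuron per period is
\[
\int_0^{T_*}N_*(t)\,dt=g^{-e^{-2d}+o(1)} .
\]

$III)$ For every $d>0$ and $A<\infty$ there is $g_0$ such that the following holds for $g\ge g_0$. Let $(p,N)$ be a solution with $\int e^{|v|}dp_0\le A$, such that
\begin{equation}\label{trigger}
\int_{t-d}^tN(s)\,ds\ge g^{-1/2}\quad\text{for at least one }t\ge0 .
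\end{equation}
Then there are $s_\infty\in\mathbb R$, $\beta>0$ and $C'<\infty$ such that for all $t\ge0$ and $0\le u\le1$
\[
W_1\big(p(t),p_*(t-s_\infty)\big)+\Big|\int_t^{t+u}\big(N(s)-N_*(s-s_\infty)\big)ds\Big|\le C'e^{-\beta t}.
\]
\end{theorem}

So the network locks into the rhythm as soon as a tiny fraction of the neurons fires within one delay. Some condition like (\ref{trigger}) is needed, since the equation also has a stationary solution \cite{CCP}.

\medskip
\begin{proof}
\textbf{1. The periodic orbit.} Let us check that $\Phi$ is continuous on $\cS$ for all $g,d$ satisfying (\ref{regime}). Let $x_j\to x$. Applying Lemma \ref{sens} and (\ref{closed}) on successive intervals of length $d$, we see that $m_j\to m$ and $c_j\to c$ locally uniformly. We have $c>L$ on $[t_2,T)$, and $c'\le-1$ near $T$ by (\ref{silent}) and (\ref{long}). Hence $T(x_j)\to T(x)$, and the new inhibitions converge. The new laws converge weakly, by (\ref{duh}) integrated against a test function. Since $\cS$ is compact, $\Phi(x_j)\to\Phi(x)$.

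By Schauder's theorem, a continuous map of a non-empty convex compact subset of a normed space into itself has a fixed point. Let $\Phi(x_*)=x_*$. The solution started at $x_*$ has the period $T_*=T(x_*)$, and we extend it to all $t\in\mathbb R$. The formula for $T_*$ and the bound on $N_*$ follow from (\ref{period}), (\ref{silent}) and (\ref{long}).

The function $c$ is the only bounded solution of $c'=-c+gN_*(\cdot-d)$ on $\mathbb R$, so every period of $N_*$ is a period of $c$. But $c(0)=L$, while $c>L$ on an interval longer than $T_*/2$. Thus $N_*$ is not constant, and $T_*$ is its minimal period.

\textbf{2. Regularity.} By Lemma \ref{rate} and periodicity, $N_*$ is bounded, so $c$ is Lipschitz. By (\ref{duh}) and (\ref{G1}), the density $\rho_t(y)$ is jointly continuous. It is smooth off the two curves $y=\theta(t)$ and $y=\theta(t)-\Delta$. The function $p_*(t,v)=\rho_t(v+c(t))$ vanishes for $v>V_F$, and hence also at $v=V_F$. By It\^o's formula it satisfies
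\[
\partial_tp_*+\partial_v\big[(-v-gN_*(t-d))p_*\big]-\partial_v^2p_*=N_*(t)(\delta_{V_R}-\delta_{V_F})
\]
in the sense of distributions on $\mathbb R^2$.

In the strip $V_R<v<V_F$ this is a linear parabolic equation with bounded coefficients, and the solution vanishes on the side $v=V_F$. By the boundary $L^r$ estimates and the Sobolev embedding \cite[Ch.~VII]{Li}, such a solution has $\partial_vp_*$ H\"older continuous up to that side. Comparing the singular parts at $v=V_F$, we find $N_*(t)=-\partial_vp_*(t,V_F-)$. So $N_*$ is continuous, $c$ is of class $C^1$, and (\ref{pde}) holds classically, the source term being the jump of $-\partial_vp_*$ at $V_R$. This proves $I)$.

Statement $II)$ follows from Lemma \ref{two} $i)$, $ii)$, together with (\ref{silent}) and (\ref{burst}).

\textbf{3. Reaching the section.} Let $t$ be as in (\ref{trigger}). Then $c(t+d)\ge e^{-d}g^{1/2}>L$. Let $s_0$ be the first moment after $t+d$ at which $c=L$. It is finite, since otherwise Lemma \ref{rate} would give $\limsup c\le C_Age^{-4L}<L$. By admissibility,
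\[
w:=s_0-t-d\ge\log(e^{-d}g^{1/2}/L),
\]
which exceeds $d+8$ for large $g$. Lemma \ref{rate} gives $0\le c'+c\le C_Age^{-4L}\le\eta$ on $[s_0,s_0+d]$. Lemma \ref{forget} applies at time $s_0$, and $C_A(e^{-w}+e^{-L})\le g^{-1/4}\le\eta$ for large $g$. So the state $x_0$ at time $s_0$ belongs to $\cS$.

\textbf{4. Induction over the turns.} From now on the constants may depend on $g$ and on the solution. Put $x_{k+1}=\Phi(x_k)$ and $s_{k+1}=s_k+T(x_k)$. By Proposition \ref{contr},
\[
\operatorname{dist}(x_k,x_*)+|T(x_k)-T_*|\le C2^{-k}.
\]
Hence $s_k=s_\infty+kT_*+O(2^{-k})$ for some $s_\infty$.

Let $0\le t\le T(x_k)$. Apply Lemma \ref{sens} to the solutions started at $x_k$ and $x_*$, and to the first two functionals in (\ref{incr}). The last claim of Proposition \ref{contr} gives $\delta\le C2^{-k}$. So the mean numbers of spikes on $[0,t]$ differ by at most $C2^{-k}$. By subtraction, so do the distribution functions of $X_t$, uniformly in $v$. The second moments of $X_t$ are bounded, by Lemma \ref{count} $iii)$. Therefore
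\[
W_1\big(p(s_k+t),p_*(t)\big)\le C\int\min(2^{-k},v^{-2})\,dv\le C2^{-k/2}.
\]
It remains to replace $s_k$ by $s_\infty+kT_*$. This costs at most $C2^{-k/2}$, because $N_*$ is bounded, and because along the periodic solution $\E|X_{t+h}-X_t|\le C\sqrt h$ for $h\le1$. Since $s_k$ grows linearly in $k$, statement $III)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{short}]
Fix the initial data. If the history has a positive integral, then (\ref{trigger}) holds with $t=0$ for all large $g$. Otherwise $c=0$ on $[0,d]$. Then $m(d)$ is positive and does not depend on $g$, so (\ref{trigger}) holds with $t=d$ for all large $g$. In both cases Theorem \ref{main} applies.
\end{proof}

\section{Conclusions}

Strong delayed inhibition makes a population of noisy integrate-and-fire neurons oscillate forever, however short the delay is. The reason is the same as in the heavily loaded queuing network of \cite{RSV}. The common signal runs along a cycle, and once per turn the elements forget the noise they have accumulated. Unlike the servers of that network, the neurons do not all go through the same motions: at a fixed delay and large $g$, almost all of them skip any given burst.

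Several questions are not settled here. We have not located the onset of the oscillations, and we do not expect the condition (\ref{regime}) to be sharp. The existence is proven uniformly for long delays, but the value of $g$ needed for the attraction depends on $d$. Finally, in \cite{BH} the diffusion coefficient also depends on the firing rate. Our comparison of two solutions uses a common noise, so that version of the model requires a further argument.

\end{document}
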